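\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Infinite bottles for the inverse mean curvature flow]{A short construction of infinite bottles for the inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drugan, Lee, and Wheeler on infinite bottles, the rotational expanders for the inverse mean curvature flow that join two coaxial round hypercylinders. The proof follows the angle between the position vector and the normal. This angle stays away from zero on each end, so one integration produces both hypercylinders. The same angle shows that any two distinct radii are joined by exactly one increasing bottle.
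\end{abstract}

\maketitle

\section{Main results}

Infinite bottles are complete rotational expanders for the inverse mean curvature flow whose two ends approach round hypercylinders of different radii. Drugan, Lee, and Wheeler \cite{DLW} constructed them by solving an initial value problem for the profile curve. We prove their theorem with the same hypotheses and all of its conclusions (Theorem~\ref{bottle}). The only outside facts we use are local existence, uniqueness, and continuation for ordinary differential equations.

The idea is as follows. Let $r$ be the distance to the axis, $\theta$ the inclination of the profile curve, $\phi$ its polar angle, and $\psi=\theta+\phi$. The soliton equation says that
\[
d\theta=-(n-1)\tan\psi\; d\log r .
\]
The polar angle always increases. Hence $\psi$ increases for as long as it is nonpositive, and afterwards it lies above the increasing function $\phi$. This locates the inflection point and keeps $\psi$ away from zero on both ends. Since $\theta$ can turn through at most a right angle on each end, $\log r$ is bounded.

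After the proof, we use the same angles to show that the two radii can be prescribed freely and that they determine the bottle (Theorem~\ref{radii}). This supplement plays no part in the proof of Theorem~\ref{bottle}.

\section{Rotational expanders - history and earlier proofs}

Huisken and Ilmanen \cite{HI} found complete rotational expanders by a phase-plane analysis, among them a topological hyperplane with a cylindrical end. The bottles were added in \cite{DLW}. Kim and Pyo \cite{KP} later applied phase-plane methods to solitons with $O(m)\times O(n)$ symmetry. (For these two phase-plane studies we rely on the accounts in \cite{DLW,DFL,Hsu}.) Hui \cite{Hui} and Hsu \cite{Hsu} gave direct proofs for rotational expanders whose speeds lie, respectively, above and below the speed of the hypercylinder. The bottles have exactly that speed. Drugan, Fong, and Lee \cite{DFL} showed that rotational symmetry is forced on a complete expander with exactly two ends that are suitably asymptotic to coaxial round hypercylinders.

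The closest work to ours is the original proof in \cite{DLW}, which is the only proof of the bottle theorem that we know. It has four lemmas. The first finds the inflection point, and proves its uniqueness by differentiating the equation. The second rules out blow-up at a finite height. The last two pass to the inverse graph and obtain the outer and inner hypercylinders by different arguments: the outer one from a polynomial growth estimate for the height, and the inner one from estimates on two further auxiliary functions.

Several of our ingredients come from that proof. The angle form of the equation appears there, for the inverse graph, in the lemma on the outer hypercylinder, and both barrier lemmas finish by using the boundedness of the tangent angle. The monotonicity of $r$ and the bounds on $r'$ and $r-hr'$ in our continuation step are also taken from \cite{DLW}. The use of polar and tangent angles for a dilation invariant profile equation is classical; see, for instance, \cite{BDG}. What we add is the use of the monotonicity of the polar angle to control $\psi$ along the whole curve. With it, one estimate replaces both barrier lemmas and the blow-up analysis at the axis, and neither a third derivative nor the inverse graph is needed.

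\section{Definitions and closed solitons}

\begin{definition}[\textbf{Homothetic solitons}]
Let $\Sigma^n\subset\R^{n+1}$ be a hypersurface with position vector $X$, unit normal $\nu$, and mean curvature $H=\operatorname{div}_\Sigma\nu$. It is a \emph{homothetic soliton} for the inverse mean curvature flow if
\begin{equation}\label{soliton}
H\,\langle X,\nu\rangle=\frac1C
\end{equation}
for a constant $C\neq0$. It is an \emph{expander} if $C>0$.
\end{definition}

Under \eqref{soliton}, the dilates $e^{Ct}\Sigma$ move with normal velocity $1/H$. We assume $n\geq2$ throughout.

\begin{remark}
It is also proved in \cite{DLW} that closed soliton hypersurfaces are round hyperspheres centered at the origin. That statement already has a very short proof, due to Castro and Lerma \cite{CL}. By \eqref{soliton}, the function $\triangle_\Sigma|X|^2=2(n-1/C)$ is constant. On a closed connected $\Sigma$ it has integral zero, so $|X|^2$ is harmonic and therefore constant.
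\end{remark}

\section{Expanders with rotational symmetry}

Rotate the graph of a positive function $r(h)$ about the $h$-axis in $\R^{n}\times\R$. For the outward normal,
\[
\langle X,\nu\rangle=\frac{r-hr'}{(1+r'^2)^{1/2}},\qquad
H=\frac{n-1}{r(1+r'^2)^{1/2}}-\frac{r''}{(1+r'^2)^{3/2}} .
\]
So for $C=\frac1{n-1}$, the speed of the round hypercylinder, equation \eqref{soliton} reads
\begin{equation}\label{ode}
\frac{r''}{1+r'^2}=(n-1)\left[\frac1r-\frac{1+r'^2}{r-hr'}\right]
=-(n-1)\,\frac{h+rr'}{r-hr'}\cdot\frac{r'}{r}.
\end{equation}
We consider it on the open set
\[
\Omega=\{(h,r,r')\in\R^3 : r>0,\ r-hr'>0\},
\]
where its right hand side is smooth. Positive constants are solutions. By uniqueness, a solution with $r'>0$ at one point therefore has $r'>0$ everywhere. For such a solution, put
\[
\theta=\arctan r'\in\left(0,\tfrac\pi2\right),\qquad
\phi=\arctan\frac hr\in\left(-\tfrac\pi2,\tfrac\pi2\right),\qquad
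\psi=\theta+\phi .
\]
Geometrically, $\psi$ is the angle from $\nu$ to $X$. Since $\tan\theta\tan\phi=hr'/r<1$, we have $|\psi|<\frac\pi2$, and the addition formula gives $\tan\psi=(h+rr')/(r-hr')$. Equation \eqref{ode} and the definition of $\phi$ now yield
\begin{equation}\label{angles}
\theta'=-(n-1)\tan\psi\,(\log r)',\qquad \phi'=\frac{r-hr'}{r^2+h^2}>0 .
\end{equation}
We record three immediate consequences.
\begin{enumerate}[(i)]
\item The functions $r''$ and $\theta'$ have the sign of $-\psi$.
\item Wherever $\psi\leq0$, we have $\psi'=\theta'+\phi'>0$.
\item Wherever $h\geq0$, we have $\psi>\phi\geq0$.
\end{enumerate}

\subsection{Construction of the bottles}

\begin{theorem}[\textbf{Infinite bottles} \cite{DLW}]\label{bottle}
Suppose that $r_0>0$, $h_0<0$, and $0<r_0'<-h_0/r_0$. The solution of \eqref{ode} with $r(h_0)=r_0$ and $r'(h_0)=r_0'$ is defined on all of $\R$ and is strictly increasing. Its limits
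\[
r_{bot}=\lim_{h\to-\infty}r(h),\qquad r_{top}=\lim_{h\to\infty}r(h)
\]
satisfy $0<r_{bot}<r_{top}<\infty$. Moreover, there is an $h_1\in(h_0,0)$ such that $r''>0$ on $(-\infty,h_1)$, $r''(h_1)=0$, and $r''<0$ on $(h_1,\infty)$.
\end{theorem}

\begin{proof}
The initial point lies in $\Omega$. Let $(a,b)$ be the maximal interval of existence in $\Omega$. On it $r'>0$, so the angles are defined, and the hypothesis $h_0+r_0r_0'<0$ says that $\psi(h_0)<0$.

\medskip
\noindent\textbf{Part 1: Estimates on the maximal interval.}

\textbf{Step A.} By (ii), $\psi$ meets each level $c\leq0$ at most once, and crosses it upward. Taking $c=\psi(h_0)$ gives $\psi\leq\psi(h_0)<0$ on $(a,h_0]$. Taking $c=0$ shows that $\psi$ has at most one zero, at which it passes from negative to positive.

\textbf{Step B.} Suppose that $|\psi|\geq\delta>0$ on an interval $J$. By (i), $\theta$ is monotone on $J$, and its values lie in $(0,\frac\pi2)$. Hence \eqref{angles} gives
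\begin{equation}\label{key}
\int_J(\log r)'\,dh\leq\frac{1}{(n-1)\tan\delta}\int_J|\theta'|\,dh\leq\frac{\pi}{2(n-1)\tan\delta}.
\end{equation}
By Step A, this applies to $J=(a,h_0]$ with $\delta=|\psi(h_0)|$. Therefore $r_{bot}:=\inf r$ is positive.

\medskip
\noindent\textbf{Part 2: The entire solution.}

\textbf{Step A.} We show that $(a,b)=\R$. At points $h\geq h_0$ where $\psi\leq0$, we have $\theta\leq-\phi\leq-\phi(h_0)$. The angle $\theta$ increases before $h_0$, and it decreases after the zero of $\psi$, if there is one. So $\theta\leq-\phi(h_0)$ everywhere, that is,
\[
0<r'\leq -h_0/r_0 .
\]
For $h\leq0$ we have $r-hr'\geq r$. For $h\geq0$, (i) and (iii) give $(r-hr')'=-hr''\geq0$, so that $r-hr'\geq r(0)$. In both cases
\[
r-hr'\geq r_{bot}>0 .
\]
Together with $r\geq r_{bot}$, these bounds keep $(h,r,r')$ in a compact subset of $\Omega$ for as long as $h$ is bounded. By the continuation theorem, neither $a$ nor $b$ is finite.

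\textbf{Step B.} By (iii), $\psi(h_0)<0<\psi(0)$. Thus $\psi$ has its single zero at some $h_1\in(h_0,0)$, and (i) gives the stated signs of $r''$. Finally, $\psi>\phi\geq\phi(1)>0$ on $[1,\infty)$. Applying \eqref{key} to this interval with $\delta=\phi(1)$ gives $r_{top}<\infty$.
\end{proof}

\subsection{Bottles with prescribed ends}

Call the solutions in Theorem~\ref{bottle} \emph{bottles}. The dilations $r(h)\mapsto\lambda r(h/\lambda)$, $\lambda>0$, preserve \eqref{ode} and take bottles to bottles.

\begin{theorem}[\textbf{The two radii determine the bottle}]\label{radii}
Given $0<\rho_-<\rho_+<\infty$, there is exactly one positive entire solution of \eqref{ode} with $\lim_{h\to\pm\infty}r(h)=\rho_\pm$. This solution is a bottle.
\end{theorem}

\begin{proof}
\textbf{Step A.} Consider a solution with these limits. The function $r-hr'$ never vanishes and is positive at $h=0$, so the solution lies in $\Omega$. It has $r'>0$ somewhere, and hence everywhere. Since $r^2+h^2\to\infty$ as $h\to-\infty$, we have $h_0+r(h_0)r'(h_0)<0$ for some $h_0<0$. So the solution is a bottle.

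At the inflection point of a bottle, $\theta=-\phi=\alpha$ for some $\alpha\in(0,\frac\pi2)$. After a dilation, $(h,r,r')=(-\tan\alpha,1,\tan\alpha)$ at that point. Conversely, for any such $\alpha$, the solution with these data has $\psi<0$ just to the left of $h=-\tan\alpha$, by (ii), and so it is a bottle. Thus $\alpha$ parametrizes the bottles up to dilation. It remains to prove that
\[
L(\alpha)=\log(r_{top}/r_{bot})
\]
is a bijection from $(0,\frac\pi2)$ onto $(0,\infty)$.

\textbf{Step B.} On a bottle, $\phi$ is an increasing diffeomorphism from $\R$ onto $(-\frac\pi2,\frac\pi2)$, and
\[
\tan\psi-\tan\phi=\frac{r'(r^2+h^2)}{r(r-hr')}=\frac{d\log r}{d\phi}>0 .
\]
Write $\psi=\psi_\alpha(\phi)$. By \eqref{angles}, this function solves the first order problem
\begin{equation}\label{first}
\frac{d\psi}{d\phi}=1-(n-1)\tan\psi\,(\tan\psi-\tan\phi),\qquad \psi(-\alpha)=0,
\end{equation}
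and
\[
L(\alpha)=\int_{-\pi/2}^{\pi/2}\bigl(\tan\psi_\alpha(\phi)-\tan\phi\bigr)\,d\phi .
\]
We include the hypercylinder as the case $\alpha=0$, with $\psi_0(\phi)=\phi$ and $L(0)=0$.

If $0\leq\alpha<\beta<\frac\pi2$, then $\psi_\beta(-\alpha)>0=\psi_\alpha(-\alpha)$. Distinct solutions of the differential equation in \eqref{first} cannot meet, so $\psi_\beta>\psi_\alpha$ everywhere, and $L$ is strictly increasing. For fixed $\phi$, the value $\psi_\alpha(\phi)$ depends continuously on $\alpha$. For $\alpha\leq\beta$, the integrand lies between zero and that of $L(\beta)$, which is integrable by Theorem~\ref{bottle}. By dominated convergence, $L$ is continuous on $[0,\frac\pi2)$. Finally, $\psi_\alpha\geq0$ on $[-\alpha,0]$, so
\[
L(\alpha)\geq-\int_{-\alpha}^0\tan\phi\,d\phi=-\log\cos\alpha ,
\]
which tends to infinity as $\alpha\to\frac\pi2$. Hence $L$ takes each positive value exactly once.
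\end{proof}

\end{document}
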